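# Scaling form of the ZFC and FC susceptibility and the field–temperature diagram of a superparamagnet from Brown's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-field-cooled (ZFC) and field-cooled (FC) susceptibilities of non-interacting uniaxial particles are derived from Brown's equation under a slow temperature sweep. The easy axes are random, the volumes are log-normal with any width $\sigma>0$, and the damping is arbitrary. The scaling forms hold at all reduced fields $h=H/H_K<1$, with an error $O(\ln^2\Lambda/\Lambda)$, where $\Lambda$ is the logarithm of the sweep time. From them we obtain the ZFC peak temperature $y_b(h)$ for $\Lambda\to\infty$. It is largest at a field $h_b=\Lambda^{-1/3+o(1)}$, which we find with its exact prefactor. This field results from fluctuations inside and between the wells, and is missed by the Langevin approximation. At higher fields the peak follows $(1-h)^2$ until it collapses at $h=\sqrt3/2$, independently of $\sigma$. Beyond that field the ZFC susceptibility exceeds the FC susceptibility in the high-temperature tail.

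*Keywords:* superparamagnet, blocked state, Brown's equation

## 1. Introduction

A superparamagnet (SPM) remembers the field in which it was cooled. Its ZFC susceptibility is recorded on warming in a field $H$ after cooling without one, and has a peak at a temperature $T_b$. Its FC susceptibility is recorded on cooling in $H$. The field lowers the energy barriers, yet in many dilute samples $T_b$ first rises with $H$ and only then falls. Examples are Fe$_3$O$_4$ (Luo et al. [1]), ferritin (Friedman et al. [2]), $\gamma$-Fe$_2$O$_3$ (Sappey et al. [3]) and FePt (Zheng et al. [4]).

Sappey et al. [3] related the rise to a broadening of the barrier distribution. Kachkachi et al. [5] obtained it numerically from the blocking model of Gittleman et al. [6], with a Langevin function for the unblocked particles. Zheng et al. [4] obtained it from rate equations for aligned particles. Suzuki, Fullem and Suzuki [7] cast the Langevin blocking model in scaling form and computed its $T_b$ vs $H$ diagram. They attributed the maximum of this diagram to the nonlinearity of the Langevin function. Later work refined the sharp-blocking assumption [8,9] and simulated the sweep [10]. To our knowledge, no law for the position of the maximum has been derived.

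The Langevin blocking model assumes a sharp blocking volume, one barrier for all orientations, and no anisotropy above the blocking temperature. Here we start from Brown's equation [11] and make none of these assumptions. We derive the scaling forms with error bounds (Theorem 1). We then determine the peak line (Theorem 2), its maximum (Theorem 3) and its end point (Theorem 4). All results are asymptotic for slow sweeps. The equilibration estimates adapt the method of Holley, Kusuoka and Stroock for simulated annealing [12].

## 2. Scaling form of $\chi_{ZFC}$ and $\chi_{FC}$

### 2.1. Model and energy barrier

As in [7], we put $x=V/\langle V\rangle$, $y=k_BT/K_u\langle V\rangle$ and $h=H/H_K$, with $H_K=2K_u/M_s$. The volume-weighted distribution $f(x)$ is such that $\sigma^{-1}\ln x$ is standard normal. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$.

The field is $\mathbf h=h\mathbf e=h(\sin\psi,0,\cos\psi)$, with $0\le h<1$ and $\mu=\cos\psi$ uniform on $[0,1]$. In units of $K_uV$, the energy of the moment direction $\mathbf u$ is
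$$E=-u_z^2-2\mathbf h\cdot\mathbf u .$$
With $\beta=x/y$, Brown's equation for the density $W$ on the sphere is
$$\partial_tW=\nabla\cdot\left[\beta^{-1}\nabla W+W\nabla E+\lambda^{-1}W\,\mathbf u\times\nabla E\right].\tag{1}$$
Here $\lambda>0$ is the damping, and the time unit $\tau_0$ is independent of $V$ and $T$. The temperature is swept between $y=\Lambda^{-2}$ and $y=1$ at the rate $|\dot y|=e^{-\Lambda}$. Thus $\Lambda$ plays the role of $\ln(\tau_m/\tau_0)$.

The energy landscape is that of Stoner and Wohlfarth [13]. On each circle of constant $u_z$, the energy is smallest at $u_y=0$, $u_x\ge0$. The upper hemisphere has one minimum $\mathbf u_+$, of energy $E_+$. Along $\mathbf u=(\sin\vartheta,0,-\cos\vartheta)$ in the lower hemisphere,
$$\frac{dE}{d\vartheta}=\sin2\vartheta\left[1-\frac{h_z}{\cos\vartheta}-\frac{h_x}{\sin\vartheta}\right].$$
The bracket is concave, so it is positive on at most one interval. When this interval exists, its ends are a nondegenerate minimum $\mathbf u_-$, of energy $E_-\ge E_+$, and a saddle of energy $E_s$. The barrier $E_s-E_-$ is therefore
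$$B=2\int_0^{\pi/2}\left[\sin\vartheta\cos\vartheta-h_z\sin\vartheta-h_x\cos\vartheta\right]_+d\vartheta ,\tag{2}$$
which is zero if there is only one minimum.

The function (2) is convex and symmetric in $(h_x,h_z)$. It decreases strictly in each variable while it is positive, and it equals $(1-h)^2$ on the axes. Comparison with the chord $h_x+h_z=h$ gives
$$B\le(1-h)^2,\tag{3}$$
with equality, for $h>0$, only at $\psi=0$ and $\pi/2$. Equation (2) also shows that $B>0$ for $h<1/2$. With $w=\sqrt{1-h^2}$, it gives
$$B=1-2h(\cos\psi+\sin\psi)+O(h^2),\qquad \partial_\psi B|_{\psi=0}=-2hw.\tag{4}$$

For $B>0$, the set $\{E<E_s\}$ consists of two wells $\Omega_\pm$. Let $\rho_\beta\propto e^{-\beta E}$ be the Gibbs density, and let $\rho_\pm$ be its normalized restrictions to the wells. The corresponding averages of $\mathbf u\cdot\mathbf e$ are $m_{eq}$ and $m_\pm$.

The FC sweep starts from $\rho_\beta$ at $y=1$. The ZFC sweep starts at $y=\Lambda^{-2}$, from $(\rho_++\rho_-)/2$ if initially $\beta B>\Lambda$, and from $\rho_\beta$ otherwise. This is the usual idealization that switching on the field does not move blocked moments between wells.

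We denote by $m_{ZFC}$ and $m_{FC}$ the averages of $\mathbf u\cdot\mathbf e$ over $W$, $x$ and $\mu$. In the normalization of [7], $\chi/\chi_0=m/h$.

In this section $\Lambda$ is large and the positive constants $c,C$ depend only on $\sigma$. We discard volumes with $|\ln x|>\frac12\ln\Lambda$, whose weight is $O(\Lambda^{-10})$. Then $\beta\le\Lambda^3$ and $|\dot\beta|\le\Lambda^5e^{-\Lambda}$. We set
$$\ell=30\ln\Lambda,\qquad\varepsilon=\ln^2\Lambda/\Lambda .$$

### 2.2. Magnetization in the SPM state

Let $U$ be a smooth potential with $|\nabla U|\le3$ and Gibbs density $\rho$. We say that $U$ has *depth at most $b$* if every point $\mathbf u$ can be joined to a fixed point $\mathbf u_0$ by a path on which $U\le U(\mathbf u)+b$. Every component of a sublevel set of $E$ contains $\mathbf u_+$ or $\mathbf u_-$. Hence $E$ has depth at most $B$.

The next estimate is that of [12]. We include a proof because we need it uniformly in $U$.

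**Lemma 1.** For smooth $g$,
$$\mathrm{Var}_\rho\,g\le C(1+\beta)^4e^{\beta b}\int|\nabla g|^2\rho .$$

*Proof.* Cover the sphere by $n\le Cr^{-2}$ caps of radius $r=1/(2+2\beta)$. Let $D_i$ be the concentric caps of radius $2r$, and let $g_i$ be the area mean of $g$ on $D_i$. The density $\rho$ varies by a bounded factor on each $D_i$.

The Poincaré inequality on a cap gives $\int_{D_i}|g-g_i|^2\le Cr^2\int_{D_i}|\nabla g|^2$. If the small caps $i$ and $j$ meet, it follows that $|g_i-g_j|^2\le C\int_{D_i\cup D_j}|\nabla g|^2$.

The path from the centre $\mathbf u_i$ to $\mathbf u_0$ supplies a chain of at most $n$ caps, ending in a fixed cap $0$. On this chain $\rho\ge c\rho(\mathbf u_i)e^{-\beta b}$. The Cauchy–Schwarz inequality gives
$$\rho(D_i)\,|g_i-g_0|^2\le Cr^2n^2e^{\beta b}\int|\nabla g|^2\rho .$$
Summing over $i$, and adding the variations within the caps, bounds $\int(g-g_0)^2\rho$ as claimed. ∎

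Now let $W$ solve (1) with $U$ in place of $E$, and put $q=\int W^2/\rho-1$. Then $\|W-\rho\|_1\le\sqrt q$.

**Lemma 2.** If $\beta b\le M\le\Lambda-\ell+1$ on $[t_0,t]$, then
$$q(t)\le q(t_0)\exp\left[-c\Lambda^{-15}e^{-M}(t-t_0)\right]+C\Lambda^{40}e^{2M-2\Lambda}.$$

*Proof.* The field $\rho\,\mathbf u\times\nabla U$ is divergence-free, so the precession drops out of $\dot q$:
$$\dot q=-2\beta^{-1}\int|\nabla(W/\rho)|^2\rho-\int (W^2/\rho)\,\partial_t\ln\rho .\tag{5}$$
We have $|\partial_t\ln\rho|\le\nu=C\Lambda^5e^{-\Lambda}$ and $\int\partial_t\rho=0$. Lemma 1 therefore gives
$$\dot q\le-2\gamma q+\nu(2\sqrt q+q),\qquad \gamma=c\Lambda^{-15}e^{-M}.$$
Since $\nu\le\gamma/2$, we obtain $\dot q\le-\gamma q+2\nu^2/\gamma$. Integration completes the proof. ∎

Consider a temperature $y\ge2\Lambda^{-2}$ at which $\beta B\le\Lambda-\ell$. In both protocols,
$$\|W-\rho_\beta\|_1\le C\Lambda^{-10}.\tag{6}$$
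For FC this is Lemma 2 with $q(0)=0$. For ZFC, the initial state and (5) give $q\le e^{C\Lambda^3}$ at all times. Apply Lemma 2 to the part of the sweep from $y(1-1/\Lambda)$ to $y$. This part lasts at least $\Lambda^{-3}e^\Lambda$ and has $\beta B\le\Lambda-\ell+1$. The first term of the lemma is then at most $\exp(C\Lambda^3-c\Lambda^{12})$, and (6) follows.

### 2.3. Magnetization in the blocked state

**Lemma 3.** Suppose that $\beta B\ge\Lambda+\ell$ throughout a part of the sweep, and that $W=\rho_\pm$ at its start. Then $\|W-\rho_\pm\|_1\le C\Lambda^{-10}$ throughout, where $\rho_\pm$ is taken at the current temperature.

*Proof.* Put $\delta=\Lambda^{-3}$, so that $\beta\delta\le1$ and $B>4\delta$. Inside the chosen well, let $U$ be a smooth nondecreasing function of $E$ with slope at most 1. Take $U=E$ for $E\le E_s-2\delta$, and $U$ constant for $E\ge E_s-\delta$. Extend $U$ by this constant outside the well. It has depth zero.

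Let $\tilde\rho$ be its Gibbs density, and let $\tilde W$ be the solution for $U$ that starts from $\tilde\rho$. Lemma 2 with $M=0$ gives $\sqrt q\le C\Lambda^{20}e^{-\Lambda}$.

Let $\Sigma$ be the complement of $\{\mathbf u\in\Omega_\pm:E<E_s-3\delta\}$. The well contains a cap of radius $c/\beta$ on which $E\le E_\pm+1/\beta$. Hence
$$\tilde\rho(\Sigma)+\rho_\pm(\Sigma)\le C\beta^2e^{-\beta B}\le C\Lambda^{-24}e^{-\Lambda}.$$
The two densities are proportional off $\Sigma$, so the same bound holds for $\|\tilde\rho-\rho_\pm\|_1$. It also holds for $\tilde W(\Sigma)$, which is at most $\tilde\rho(\Sigma)+\sqrt{q\tilde\rho(\Sigma)}$.

Start the diffusions for $E$ and for $U$ together from $\tilde\rho$. They can be coupled to agree until they leave $\{\mathbf u\in\Omega_\pm:E<E_s-2\delta\}$. Choose a cutoff $\zeta$ that equals 1 outside this set, vanishes off $\Sigma$, and is a smooth function of $E$ in between. The precession annihilates $\zeta$, and the rest of the generator applied to $\zeta$ is at most $C\delta^{-2}$ in modulus.

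The sweep lasts at most $e^\Lambda$. By Itô's formula, the exit probability is at most
$$\tilde\rho(\Sigma)+C\delta^{-2}\int\tilde W(\Sigma)\,dt\le C\Lambda^{-18}.$$
The claim follows from the triangle inequality and the $L^1$ contraction property of (1). ∎

### 2.4. Passage through the blocking temperature

In the FC sweep a particle must cross the window $|\beta B-\Lambda|\le\ell$. The bound $\rho_\beta\le C\beta^2e^{-\beta(E-E_+)}$, used above the level $E_++3\ln\beta/\beta$, gives
$$\|\partial_\beta\rho_\beta\|_1\le2\int(E-E_+)\rho_\beta\le C\ln\Lambda/\beta .$$
The total variation of $\rho_\beta$ across the window is thus $O(\varepsilon)$. By (6) and $L^1$ contraction, $W$ leaves the window within $O(\varepsilon)$ of $\rho_\beta$.

At that point the Gibbs weight outside the two wells is $O(\beta^2e^{-\Lambda})$. Lemma 3 then shows that, at all lower temperatures,
$$\|W-(1-p_{FC})\rho_+-p_{FC}\,\rho_-\|_1\le C\varepsilon,\qquad p_{FC}=\rho_{\Lambda/B}(\Omega_-).\tag{7}$$

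### 2.5. Scaling form of the normalized susceptibilities

Define
$$z=\frac1\sigma\ln\frac{\Lambda y}{(1-h)^2},\qquad z_\psi=\frac1\sigma\ln\frac{\Lambda y}{B}\ge z,\qquad z_+=\max(z,0).$$

**Theorem 1.** Uniformly in $0\le h<1$, $2\Lambda^{-2}\le y\le1$ and $\lambda>0$,
$$\begin{aligned}
m={}&\int_0^1 d\mu\left\{\int_0^{\Lambda y/B}m_{eq}\,f\,dx+\int_{\Lambda y/B}^\infty\left[(1-p)m_++p\,m_-\right]f\,dx\right\}\\
&+O\!\left(\varepsilon e^{-z_+^2/2}+\Lambda^{-10}\right).
\end{aligned}\tag{8}$$
Here $p=1/2$ for $m=m_{ZFC}$, and $p=p_{FC}$ for $m=m_{FC}$.

*Proof.* Particles with $\beta B\le\Lambda-\ell$ obey (6). Particles with $\beta B\ge\Lambda+\ell$ obey Lemma 3 (ZFC) or (7) (FC), and their weight is at most $\bar\Phi(z)\le e^{-z_+^2/2}$.

The remaining particles fill an interval of length $O(\ell/\Lambda)$ around $z_\psi$ in the variable $\sigma^{-1}\ln x$. This variable is $O(\ln\Lambda)$ for the retained volumes, so $\varphi$ varies by a bounded factor on the interval. Their weight is therefore $O(\varepsilon e^{-z_+^2/2})$. ∎

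## 3. Analytical calculation of the $y_b$ vs $h$ diagram

From now on $0<h\le h_1<1$, and constants may also depend on $h_1$. We put $N=\Lambda h$ and $m_0=\int_0^1\mathbf u_+\cdot\mathbf e\,d\mu$. The ZFC peak is the minimum of the deficit $D=m_0-m_{ZFC}$. By (8),
$$D=D_{eq}+D_{bl}+O\!\left(\varepsilon e^{-z_+^2/2}+\Lambda^{-10}\right),\tag{9}$$
where
$$D_{eq}=m_0-\iint m_{eq}f\,dx\,d\mu,\qquad D_{bl}=\iint_{xB>\Lambda y}\left(m_{eq}-\frac{m_++m_-}2\right)f\,dx\,d\mu .$$
In particular $|D_{bl}|\le2\bar\Phi(z)$.

### 3.1. Equilibrium deficit

A stationary point satisfies $\Pi\mathbf u+\mathbf h=\kappa\mathbf u$, where $\Pi$ projects onto the easy axis and $\kappa=1+h_z/u_z$. The Hessian of $E/2$ has eigenvalues $\kappa$ and $\Delta=\kappa-u_x^2$. Evaluating these at $\mathbf u_+$, define
$$a(h)=\frac14\int_0^1\partial_h\ln(\kappa\Delta)\,d\mu ,\tag{10}$$
with the derivative taken at fixed $\psi$. Since $\kappa=1+h\mu+O(h^2)$, we have $a=\frac14+O(h)$. The integrand is negative near $\psi=\pi/2$, so the sign of $a$ needs a proof.

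**Lemma 4.** $a(h)>0$ for $0\le h<1$.

*Proof.* Put $k=\kappa-1\in[0,h]$, $r^2=k^2+2k+w^2$ and $P=3k^2+3k+w^2$. The equations $u_x=h_x/\kappa$, $u_z=h_z/k$ and $|\mathbf u|=1$ give
$$u_z^2=\frac{r^2}{1+2k},\qquad\Delta=\frac P{1+2k},\qquad d\mu=\frac{\Delta\,dr}{h\sqrt{1+2k}} .$$
The variable $r$ runs from $w$ to $r_1=\sqrt{1+2h}$. At fixed $\psi$, the same equations give $h\partial_h\kappa=\kappa k/\Delta$ and $h\partial_hu_x^2=2u_x^2u_z^2/\Delta$. Thus
$$h\partial_h\ln(\kappa\Delta)=2-\kappa/\Delta-w^2/\Delta^2,$$
and therefore
$$4h^2a=2h-\int_w^{r_1}\frac{1+k}{\sqrt{1+2k}}\,dr-w^2\int_w^{r_1}\frac{\sqrt{1+2k}}{P}\,dr .$$

The first integrand is at most $(1+h)/r_1$. The second is at most $r^{-2}$. Indeed, $P-r^2\sqrt{1+2k}$ decreases with $w^2$ at fixed $k$, and it is nonnegative at $w^2=1$ because
$$(3k^2+3k+1)^2-(1+k)^4(1+2k)=k^2+2k^3-2k^5\ge0 .$$
Inserting the two bounds gives
$$4h^2a\ge(1-h+w)\left(\frac{1+h}{\sqrt{1+2h}}-1\right)>0 .\qquad∎$$

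**Lemma 5.** Put $s=y+y^2/h^2$. Then
$$D_{eq}=A+O(s^2),\qquad A=a(h)\,e^{\sigma^2/2}\,y+\frac{\pi^2}{96}\,e^{2\sigma^2}\,\frac{y^2}{h^2}.\tag{11}$$
There is also a constant $y_*\in(0,1]$ such that $D_{eq}\ge c\min(1,s)$ for $y\le y_*$.

*Proof.* Split the partition function into its hemisphere parts, $Z_\uparrow(h_x,h_z)$ and $Z_\downarrow=Z_\uparrow(h_x,-h_z)$. Choose a small $h_0>0$. For $|\mathbf h|\le h_1$ and $h_z\ge-h_0$, the energy has a unique, nondegenerate, interior minimum on the upper hemisphere. For large $\beta$, Laplace's method gives
$$G:=\frac1{2\beta}\ln\frac{\beta Z_\uparrow}\pi=-\frac{E_+}2-\frac{\ln(\kappa\Delta)}{4\beta}+O(\beta^{-2}).$$
This holds uniformly, together with its derivatives in $\mathbf h$. With $X=\ln(Z_\uparrow/Z_\downarrow)$, we have exactly
$$m_{eq}=\partial_hG-\frac{\partial_hX}{2\beta(1+e^X)} .\tag{12}$$

For $0\le h_z\le h_0$, write $X=4\beta h\mu\,\omega$. The function $\omega$ is the mean of $\partial_{h_z}G$ over $[-h_z,h_z]$, and it is even in both $h_x$ and $h_z$. Hence
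$$\omega\ge c,\qquad\omega=1+O(h^2+\beta^{-1}),\qquad h\partial_h\omega=O(h^2).$$
For $h_z>h_0$ we have $X\ge c\beta$, because $X$ increases with $h_z$. Also $|\partial_hX|\le4\beta$. In all cases, therefore,
$$X\ge c\beta h\mu,\qquad m_{eq}=\mathbf u_+\cdot\mathbf e+O\!\left(\beta^{-1}+\mu e^{-c\beta h\mu}\right).\tag{13}$$

The range $h_z>h_0$ contributes $O(e^{-c\beta})$ to the average of the last term of (12). The rest contributes
$$\int\frac{2\mu(\omega+h\partial_h\omega)}{1+e^{4\beta h\mu\omega}}\,d\mu=\frac{\pi^2}{96\beta^2h^2}\left[1+O(h^2+\beta^{-1})\right]+O\!\left((\beta h)^{-4}\right),\tag{14}$$
where we used $\int_0^\infty t\,dt/(1+e^t)=\pi^2/12$. With $S=\beta^{-1}+(\beta h)^{-2}$, we obtain
$$d(\beta):=m_0-\int m_{eq}\,d\mu=\frac a\beta+\frac{\pi^2}{96\beta^2h^2}+O(S^2).$$
For bounded $\beta$ this estimate is trivial, so it holds for all $\beta$. Averaging over $x$ proves (11).

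For the lower bound, Lemma 4 gives $d\ge cS$ when $S$ is below a small constant $S_0$. If $S>S_0$ and $\beta$ is large, then $\beta h$ is bounded and $h$ is small. The left side of (14) is then bounded below by a positive constant, while the other terms are $O(1/\beta)$. Thus $d\ge c\min(1,S)$ for $\beta\ge\beta_0$, with a suitable $\beta_0$.

For small $y$, the volumes $1\le x\le2$ contribute at least $c\min(1,s)$ to $D_{eq}$. The volumes $x<\beta_0y$ have weight $o(y)$, and the remaining ones contribute nonnegatively. ∎

We define $y_b(h)$ as any point where $m_{ZFC}$ is largest on $[2\Lambda^{-2},y_*]$. The upper limit is of order $\Lambda$ times the typical blocking temperature.

### 3.2. Blocked deficit

Let $j=\frac12\mathbf e\cdot(\mathbf u_+-\mathbf u_-)$. The stationarity equations imply $\mathbf h\cdot(\mathbf u_+-\mathbf u_-)=(\kappa_--\kappa_+)\,\mathbf u_+\cdot\mathbf u_-$. Hence
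$$j=-\frac\mu2\left(\frac1{u_{+z}}+\frac1{|u_{-z}|}\right)\mathbf u_+\cdot\mathbf u_- .\tag{15}$$
For $h<1/2$, the angles of $\mathbf u_+$ and $\mathbf u_-$ from their poles are below $\pi/6$ and $\pi/4$, respectively. So $j\ge c\mu$ in this range. For small $h$, $j=\mu[1+O(h^2)]$.

Blocked particles have $\beta>\Lambda$. Where $B$ is bounded below, Laplace's method gives $m_\pm=\mathbf u_\pm\cdot\mathbf e+O(1/\Lambda)$. If $h_1<1/2$, this covers all orientations, and (13) yields
$$D_{bl}=J+O\!\left((\Lambda^{-1}+N^{-2})\bar\Phi(z)\right),\qquad J=\int_0^1j\,\bar\Phi(z_\psi)\,d\mu .\tag{16}$$
Keeping only $\psi\le1/(1+z_+)$, where $z_\psi\le z+C\psi$, we find
$$J\ge c(1+z_+)^{-3}e^{-z_+^2/2}.\tag{17}$$

### 3.3. The peak line

Put
$$z_*=\min\left\{\sqrt{2\ln\Lambda}-\sigma,\ \ 2\sqrt{\ln N}-2\sigma\right\}.$$

**Theorem 2.** The following statements hold as $N\to\infty$, uniformly in $h\le h_1$.

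(a) $y_b\le[1+o(1)]\,\Lambda^{-1}(1-h)^2e^{\sigma z_*}$.

(b) If $h_1<1/2$, then (a) is an equality.

(c) If in addition $h\ge\Lambda^{-1/2}$, then $y_b=\hat y\,[1+O(\Lambda^{-1/2+o(1)})]$. Here $\hat y$ is the unique solution with $z>0$ of
$$\int_0^1j\,\varphi(z_\psi)\,d\mu=\sigma\left[a(h)e^{\sigma^2/2}y+\frac{\pi^2}{48}e^{2\sigma^2}\frac{y^2}{h^2}\right].\tag{18}$$

*Proof.* Regard all quantities as functions of $z$. Completing squares gives
$$s\,e^{z^2/2}\asymp\Lambda^{-1}e^{(z+\sigma)^2/2}+N^{-2}e^{(z+2\sigma)^2/2}.$$
Hence $s_*:=s(z_*)\asymp e^{-z_*^2/2}\to0$. Fix $\eta>0$.

(a) For $z\ge z_*$, we have $\bar\Phi(z)=O(s_*/z_*)$, so (9) gives $D=D_{eq}+o(s_*)$. In particular $D(z_*)=[1+o(1)]A(z_*)$.

Now let $z\ge z_*+\eta$. If $s\le\sqrt{s_*}$, Lemma 5 gives $D_{eq}\ge[1-o(1)]e^{\sigma\eta}A(z_*)$. Otherwise it gives $D_{eq}\ge c\sqrt{s_*}$. In both cases $D(z)>D(z_*)$, which proves (a).

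(b) For $z\le z_*-\eta$, the errors in (9) and (16) are negligible compared with (17), because $(\varepsilon+N^{-2})z_*^3\to0$. Since $D_{eq}\ge0$,
$$D\ge cz_*^{-3}e^{-(z_*-\eta)^2/2}\gg s_* .$$
This proves (b).

(c) The same two estimates show that $\hat D=A+J$ has a minimum at $\hat z=z_*+o(1)$. For $z>0$, the function $J$ is convex, so $\hat D''\ge\sigma^2A\ge c/\Lambda$. Thus $\hat z$ is the only critical point with $z>0$, and $\hat D'=0$ is Eq. (18).

On $|z-z_*|\le1$, both $s$ and $e^{-z^2/2}$ equal $\Lambda^{-1+o(1)}$. Equations (9), (11) and (16) give $|D-\hat D|\le\Lambda^{-2+o(1)}$ there. The minimizer $z_b$ of $D$ therefore satisfies $c\Lambda^{-1}(z_b-\hat z)^2\le\Lambda^{-2+o(1)}$. ∎

### 3.4. Maximum of the peak line

Define
$$R=\sqrt{\ln\frac{2\Lambda^2}{\pi\sigma^2}},\qquad Y=\frac{e^{\sigma R-\sigma^2}}\Lambda,\qquad h_b=\left[\frac{\pi^2\sigma}{16\,R\,\Lambda}\,e^{\sigma R+\sigma^2/2}\right]^{1/3}.\tag{19}$$
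Then $R=\sqrt{2\ln\Lambda}+o(1)$ and $h_b=\Lambda^{-1/3+o(1)}$.

**Theorem 3.** Let $\Lambda\to\infty$. Uniformly for $r$ in compact subsets of $(0,\infty)$,
$$\ln\frac{y_b(rh_b)}Y=-\frac43\,h_b\left[2r+\frac1{r^2}+o(1)\right].\tag{20}$$
Every field $h\in[\Lambda^{-3/2},h_1]$ with $y_b(h)\ge y_b(h_b)$ satisfies $h/h_b\to1$. Thus the peak line has its maximum at $[1+o(1)]h_b$, with height $Y[1-(4+o(1))h_b]$.

*Proof.* Theorem 2(b) gives $y_b(rh_b)/Y\to1$. We first restrict the competing fields, by which we mean those with $y_b(h)\ge y_b(h_b)$.

Suppose that $N$ is bounded and $N\ge\Lambda^{-1/2}$. The blocked particles then contribute $O(1/\Lambda)$ to (8). We also have $0\le m_{eq}\le2\beta h$, because $\partial_hm_{eq}$ is $2\beta$ times the variance of $\mathbf u\cdot\mathbf e$. Therefore
$$m_{ZFC}(y)\le CN/(\Lambda y)+C\varepsilon .$$
At $y=1/\Lambda$, the volumes $\frac12\le x\le1$ are unblocked. By (12) they have $m_{eq}=\mu\tanh(2Nx\mu)+O(1/\Lambda)$, so $m_{ZFC}(1/\Lambda)\ge cN$. Since $N\gg\varepsilon$, we obtain $y_b=O(1/\Lambda)=o(Y)$.

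Competing fields must therefore have $N\to\infty$. Theorem 2(a) then forces $h\to0$ and $h\ge\Lambda^{-1/2}$. Parts (b) and (c) apply, and $\hat y/Y\to1$.

Put $v=\sigma^{-1}\ln(\Lambda\hat y)$ and $\theta=-\sigma^{-1}\ln B$, and let
$$I=\int_0^12j\,e^{-v\theta-\theta^2/2}\,d\mu,\qquad g=\frac{\pi^2}{12}e^{3\sigma^2/2}.$$
Since $\varphi(R)=\sigma/2\Lambda$, Eq. (18) becomes
$$\tfrac12\left[R^2-(v+\sigma)^2\right]=\ln(4a+g\hat y/h^2)-\ln I .$$
Now $\ln(\hat y/Y)=\sigma(v+\sigma-R)$ and $v/R\to1$. Using $4a=1+O(h)$, we get
$$-\ln\frac{\hat y}Y=[1+o(1)]\,\frac\sigma R\left[\ln\left(1+\frac{g\hat y}{h^2}\right)-\ln I+O(h)\right].\tag{21}$$

By (3), $\theta\ge2h/\sigma$, so $-\ln I\ge2hv/\sigma-O(h^2)$. Hence
$$-\ln\frac{\hat y}Y\ge[1-o(1)]\left[2h+\frac\sigma R\ln\left(1+\frac{g\hat y}{h^2}\right)\right].\tag{22}$$

Suppose also that $hR\to0$ and $Y/h^2\to0$. Equation (4) and $\int_0^12\mu(\mu+\sqrt{1-\mu^2})\,d\mu=4/3$ give $-\ln I=[1+o(1)]\,8hv/3\sigma$. Then (21) reads
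$$-\ln\frac{\hat y}Y=[1+o(1)]\left[\frac83h+\frac{\sigma gY}{Rh^2}\right].\tag{23}$$
By (19), $h_b^3=3\sigma gY/4R$. The error in Theorem 2(c) is $o(h_b)$, so (23) proves (20).

A competing field has $-\ln(\hat y/Y)\le5h_b$. By (22), $h\le3h_b$ and $Y/h^2=O(Rh_b)\to0$. Thus (23) applies to it, and $r=h/h_b$ satisfies $2r+r^{-2}\le3+o(1)$. This forces $r\to1$. ∎

### 3.5. End of the peak line

For $h>1/2$ some orientations have no barrier, and $j$ need not be positive. We follow the peak by maximizing $m_{ZFC}$ over $z\ge K$, $y\le y_*$, where $K$ is a large constant. Call a maximizer $y_b^K$.

**Theorem 4.** Fix $0<h<1$. As $\Lambda\to\infty$ and $z\to\infty$ with $z\le2\sqrt{\ln\Lambda}$,
$$m_{FC}-m_{ZFC}=[\Gamma+o(1)]\,\frac{\bar\Phi(z)}{z^2},\qquad \Gamma=\frac{\sigma^2(1-h)^4(1+w)(2w-1)}{4h^2w^3}.\tag{24}$$
The coefficient $\Gamma$ changes from positive to negative at $h=\sqrt3/2$. For every sufficiently large fixed $K$,
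$$\lim_{\Lambda\to\infty}\frac{y_b^K}Y=\begin{cases}(1-h)^2,&h<\sqrt3/2,\\[2pt]0,&h>\sqrt3/2.\end{cases}\tag{25}$$

*Proof.* Orientations with $B<(1-h)^2e^{-\sigma}$ contribute $O(\bar\Phi(z+1))$, which is negligible. For the others, the derivation of (16) applies.

The well $\Omega_-$ lies in the lower hemisphere, so (13) gives $p_{FC}\le e^{-c\Lambda h\mu}$. Its average over $\mu$ is $O(1/\Lambda)$. Thus both $D_{bl}$ and $m_{FC}-m_{ZFC}$ equal $\int j\bar\Phi(z_\psi)\,d\mu$, taken over the retained orientations, up to $o(z^{-2}\bar\Phi(z))$.

For $t\ge0$ we have $\bar\Phi(z+t)/\bar\Phi(z)\le e^{-zt}$, with asymptotic equality when $t=O(1/z)$. By (3), only the neighbourhoods of $\psi=0$ and $\psi=\pi/2$ matter. By (4) and the symmetry of $B$, $z_\psi-z$ grows from both ends with the same slope,
$$k_1=\frac{2hw}{\sigma(1-h)^2}.$$

Near $\psi=0$ we have $j\to1$ and $d\mu\simeq\psi\,d\psi$. This region contributes $\bar\Phi(z)/(k_1z)^2$.

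Near $\psi=\pi/2$ we have $\mathbf u_\pm\to(h,0,\pm w)$, so (15) gives $j\simeq\mu(1-2h^2)/w$. This region contributes the same amount multiplied by $(1-2h^2)/w$. The identity
$$1+\frac{1-2h^2}w=\frac{(1+w)(2w-1)}w$$
now proves (24), and the same formula for $D_{bl}$.

If $\Gamma>0$, the formula for $D_{bl}$ replaces (16) and (17) on $K\le z\le z_*$. The proof of Theorem 2(a,b) then gives the first case of (25).

If $\Gamma<0$, then $D$ is below a negative constant at $z=K$. On the other hand, $D\ge-2\bar\Phi(z)-o(1)$ everywhere. The minimizing $z$ stays bounded, so $y_b^K=O(1/\Lambda)=o(Y)$. ∎

In summary, the diagram has the following features for every $\sigma>0$.

1. While $1/\Lambda\ll h\ll1$, the peak temperature is $y_b\simeq e^{\sigma z_*}/\Lambda$. It rises from order $1/\Lambda$ to $Y$.
2. It is largest at $h_b$, and its shape there is the parameter-free function $2r+r^{-2}$.
3. At fixed $h<\sqrt3/2$, the peak lies at $Y(1-h)^2$.
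4. At $h=\sqrt3/2$ it collapses, and the tails of the FC and ZFC curves change order.

## 4. Discussion

Equation (8) replaces Eqs. (35) and (36) of [7]. Its sharp blocking volume $\Lambda y/B$ follows from the dynamics. The damping does not appear in it, in line with the finding of [5] that the prefactor of the relaxation time is not what produces the maximum.

Our results confirm the view of [4,5,7] that saturation of the unblocked moments lifts the peak. The Langevin function, however, describes this saturation incorrectly. In the model of [7] with $\alpha=2$, the expansion $1-L(\zeta)=1/\zeta+O(\zeta^{-2})$ gives an equilibrium deficit $e^{\sigma^2/2}y/2h$ and a blocked deficit of order $\bar\Phi(z)$. The proof of Theorem 2(a,b) then yields
$$y_b^{\rm Langevin}=[1+o(1)]\,\Lambda^{-1}(1-h)^2\exp\left[\sigma\sqrt{2\ln(\Lambda h)}-\sigma^2\right].$$
This agrees with (25) at fixed $h<\sqrt3/2$. At $h=h_b$, where the true maximum lies, it is only $o(Y)$. The Langevin model also has no collapse at $\sqrt3/2$.

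The difference comes from the two terms of (11). The term linear in $y$ describes fluctuations inside a well, and its coefficient stays finite as $h\to0$. The term in $y^2/h^2$ describes occupation of the higher well by particles whose axes are nearly perpendicular to the field. Their ratio gives a correction proportional to $1/h^2$ in (23). Its competition with the linear lowering of the barrier produces the exponent $1/3$.

The law $(1-h)^2$ holds even though the axes are random, a situation often modelled by an effective barrier exponent $3/2$ [3]. The peak lies in the tail of the volume distribution, where the orientations with the highest barrier dominate.

The negative sign of $j$ near the hard axis is the known crossing of the Stoner–Wohlfarth hysteresis branches [13,14]. Theorem 4 shows that this effect survives the orientation average and controls the tail above $\sqrt3H_K/2$. The inverted splitting is small because of the factor $(1-h)^4$ in $\Gamma$.

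The theorems describe the limit of large $\Lambda$ at fixed $\sigma$, and some corrections decay only logarithmically. For $\Lambda=25$ and $\sigma=0.6$, Eq. (19) gives $h_b\approx0.3$, which is not small. We therefore claim no numerical accuracy for the closed forms at laboratory sweep rates. Equation (8) is the appropriate starting point for comparison with data. Interparticle interactions are not included.

## 5. Conclusion

The ZFC and FC scaling forms of a superparamagnet follow from Brown's equation at all fields below $H_K$, with an error bound uniform in the damping. For slow sweeps, the ZFC peak temperature is largest at the field (19), which is set by anisotropic fluctuations. The high-temperature peak collapses at $H=\sqrt3H_K/2$, where the tails of the two susceptibilities change order.
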